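# Public-Key Encryption with Quantum Keys from Short Pseudorandom States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Public-key encryption needs no algebraic structure once the public key may be a pure quantum state. Barooti et al. showed that one-way functions give such a scheme (qPKE) with classical ciphertexts, reusable keys and adaptive chosen-ciphertext security. From weaker assumptions they obtained weaker guarantees, and they always needed function-like states with super-logarithmic inputs.

We obtain all three guarantees from pseudorandom states on logarithmically many qubits, an assumption that is implied by one-way functions and black-box separated from them. We also obtain them from function-like states with proof of destruction, which were previously known to give only chosen-plaintext security. Our main tool turns the acceptance probability of a noisy tree of tomography experiments into a pseudorandom phase. It also shows that logarithmic-length pseudorandom states imply pseudorandom function-like states with polynomially long inputs and outputs.

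## 1 Introduction

Quantum information changes which assumptions a cryptographic task requires, and public-key encryption is a clear example. With classical keys, it cannot be built from a quantum random oracle [CKT26]. With quantum public keys, it follows from one-way functions (OWF) [BGH+23, Col23, KMNY24]. Barooti et al. [BGH+23] formalized this primitive with *pure* public keys, so that copies from different sources can be compared by SWAP tests. Their scheme from OWF has classical ciphertexts and reusable keys. It resists adaptive chosen-ciphertext attacks in the presence of an encryption oracle (IND-CCA-EO).

Much of quantum cryptography can be based on pseudorandom states (PRS) [JLS18], which may exist even if OWF do not [Kre21]. This suggests the following question:

> *Can pseudorandom states give qPKE with the same security as one-way functions?*

The known schemes below OWF fall short in two ways. They start from pseudorandom function-like states (PRFS), or PRFS with proof of destruction (PRFSPD), with super-logarithmic inputs, and neither was known to follow from PRS. They also do not achieve adaptive chosen-ciphertext security.

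### 1.1 Our results

Call a PRS with $\lambda$-bit keys *short* if its output length $n$ satisfies $\log_2\lambda<n=O(\log\lambda)$. Short PRS follow from OWF [BS20]. Relative to unitary oracles, they do not even imply quantum-computable pseudorandom generators with negligible error [Bar25, BHMV25].

**1. Encryption.** We answer the question positively for short PRS.

**Theorem 1.** *Suppose that short PRS exist, or that PRFSPD with super-logarithmic inputs exist. Then there is a reusable, IND-CCA-EO secure qPKE scheme with pure public keys and classical ciphertexts.*

The following table compares schemes with pure public keys.

| Assumption | Security | Ciphertexts | Reusable | Reference |
|---|---|---|---|---|
| OWF | CCA-EO | classical | yes | [BGH+23] |
| PRFS | CCA1 | quantum | no | [BGH+23] |
| PRFSPD | CPA-EO | classical | yes | [BGH+23] |
| PRFSPD | **CCA-EO** | classical | yes | Theorem 1 |
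| **Short PRS** | **CCA-EO** | classical | yes | Theorem 1 |

**2. Quantum pseudorandomness.** The main step is a length-extension theorem.

**Theorem 2.** *If short PRS exist, then quantum-accessible PRFS exist for every polynomial input length and every polynomially bounded output length $\omega(\log\lambda)$. In particular, short PRS imply PRS of every such output length.*

To our knowledge, even the last implication was open. Hhan, Oh and Sohn [HOS26] recently proved that any fully black-box construction of this kind must access the short PRS coherently. Theorem 2 shows that coherent access suffices.

**3. Scope.** Our scheme has negligible decryption error, whereas the OWF scheme of [BGH+23] is perfectly correct. The states in Theorem 2 are prepared up to negligible error, but the public keys in Theorem 1 are exactly pure. As in [BGH+23], public keys are assumed to be delivered intact.

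We do not subsume the CCA1 scheme from plain PRFS, and no relativizing argument can extend Theorem 1 to that assumption. Encryption with classical ciphertexts yields efficiently verifiable one-way puzzles. These do not exist relative to Kretschmer's oracle, although long PRS and PRFS do [Kre21, CGG24].

### 1.2 Technical overview

#### 1.2.1 Pseudorandom phases from short PRS

Tomography of a short PRS, followed by rounding, gives a pseudorandom string [ALY24]. If the rounding aborts near its boundaries, it can be iterated along a GGM tree [GGM86, BBO+25]. However, an inverse-polynomial fraction of evaluations have a genuinely random outcome. In superposition, these leave garbage that the usual uncomputation does not remove. Discarding the garbage destroys purity, and publishing it may reveal the key.

We use the *probability* of an outcome in place of the outcome. Consider the experiment that walks down the tree along $x$, rejects on an abort, and otherwise accepts with probability proportional to the leaf label. Its acceptance probability $F_k(x)$ is a fixed real number, however noisy the experiment is. A lemma of Gilyén, Arunachalam and Wiebe [GAW19] implements $|x\rangle\mapsto e^{2\pi iF_k(x)}|x\rangle$ with exponentially small error and no garbage.

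We show that $F_k(x)$ looks like a uniform number in $[0,1)$ multiplied by an independent weight, namely the probability of not aborting. We then add up independent trees. For every $x$, some tree has weight essentially $1$, so the sum looks uniform modulo $1$. Applying these phases to a uniform superposition gives a PRFS. Measuring several copies of one of its states gives a classical proof that the state was held.

#### 1.2.2 Chosen-ciphertext security

In the PRFSPD scheme of [BGH+23], the sender encodes a session key in proofs of destruction. A decryption oracle would act as a verification oracle, and pseudorandomness is not guaranteed in the presence of one.

We move the encoding inside the public key and use three independent keys. The first encodes the session key. The second authenticates that encoding, so the first is never used to verify a proof made by the adversary. The third makes copies of the public key look like measured, symmetrized samples, so that a simulator can know every session key in circulation.

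### 1.3 Related works

The closest work is [BGH+23], whose definitions and hybrid-encryption structure we use. Coladangelo [Col23] gave a different pure-key scheme from OWF. Kitagawa et al. [KMNY24] achieved CCA security and resilience to tampering with the public key, also from OWF. In their model, where keys may be mixed, Barhoush et al. [BBO+25] obtained a tamper-resilient CPA-secure scheme from short PRS. If neither purity nor tamper resilience is required, CPA-secure qPKE follows from symmetric encryption [MY22].

Our proofs build on several known ideas. Extracting strings from short PRS is due to [ALY24], and the aborting GGM tree is due to [BBO+25]. The level-by-level analysis against quantum queries follows Zhandry [Zha12a]. Simulating copies of a pure state by symmetrized samples appears in [AG25, CGK+25], where the necessary phases come from classical functions. Encoding bits by authentication tags goes back to [Riv98], and encrypting a MAC key with the message goes back to [CKN03].

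Long PRS were known from short PRFS that are already quantum-accessible (see [BHMV25, HOS26]). Hhan, Morimae and Xagawa [HMX26] derive pseudorandom phases and PRFS from coherently accessible families of single-qubit pseudorandom unitaries. Both results assume a garbage-free primitive on long inputs. We construct such a primitive from a plain short PRS.

## 2 Preliminaries

### 2.1 Notation

The security parameter is $\lambda$, and all lengths are polynomially bounded. Honest algorithms are uniform and run in quantum polynomial time (QPT). Adversaries are non-uniform QPT. We ignore the exponentially small errors caused by compiling into a fixed gate set.

We use Hoeffding's inequality in the following form. The average of $N$ independent $\pm1$ variables deviates from its mean by $\delta$ or more in a given direction with probability at most $e^{-N\delta^2/2}$.

We also use a deterministic one-time authentication code $\mathsf{MAC}_\alpha$ with a uniform key $\alpha\in\{0,1\}^{2\lambda}$. Given one tag, an unbounded adversary finds the tag of a different polynomial-length string with negligible probability. Such codes exist unconditionally, by the method of [WC81] with polynomial hashing.

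### 2.2 Phase oracles and random tables

For a real function $\theta$ on bit strings, let
$$P_\theta=\sum_x e^{2\pi i\theta(x)}|x\rangle\langle x|.$$
Oracle access to $P_\theta$ includes controlled and inverse queries. A unitary circuit *implements $P_\theta$ with error $\varepsilon$* if it maps $|\phi\rangle|0\rangle$ to within distance $\varepsilon$ of $(P_\theta|\phi\rangle)|0\rangle$ for every unit vector $|\phi\rangle$.

**Fact 1.** *If $|\theta(x)-\theta'(x)|\le\Delta$ for all $x$, then $q$ queries distinguish $P_\theta$ from $P_{\theta'}$ with advantage at most $2\pi q\Delta$.*

This holds because $\|P_\theta-P_{\theta'}\|\le2\pi\Delta$.

**Lemma 1 ([GAW19]).** *Let $C$ be a quantum circuit with classical input $x$, and let $p(x)$ be its acceptance probability. In time $\mathrm{poly}(|C|,\log(1/\varepsilon))$ one can construct a unitary circuit that implements $P_p$ with error $\varepsilon$.*

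The conversion in [GAW19] uses a unitary dilation of $C$ and its inverse, and produces the phase $e^{ip(x)}$. Applying it seven times to the probability $2\pi p(x)/7$ gives our normalization.

**Lemma 2 ([Zha12a, Zha12b]).** *Let $T$ be a table with independent entries drawn from a distribution $\mathcal D$ on bit strings. Let $T'(u)=y_{g(u)}$, where $y_1,\dots,y_r\leftarrow\mathcal D$ and $g$ is a $2Q$-wise independent function into $[r]$. An algorithm making $Q$ quantum queries distinguishes $T$ from $T'$ with advantage $O(Q^3/r)$.*

### 2.3 Pseudorandom states

**Definition 1 (Short PRS).** A short PRS is a QPT algorithm that maps $k\in\{0,1\}^\lambda$ to an $n$-qubit state $\rho_k$, where $\lambda<2^n\le\mathrm{poly}(\lambda)$. For every polynomial $t$ and uniform $k$, the state $\rho_k^{\otimes t}$ must be indistinguishable from $t$ copies of a Haar-random state.

The generator may measure and discard registers, and $\rho_k$ need not be pure.

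**Definition 2 (Quantum-accessible PRFS [AQY22, AGQY22]).** A family of pure states $|\psi_{k,u}\rangle$, with $k\in\{0,1\}^\kappa$ and $u\in\{0,1\}^d$, is a PRFS if the following hold.

1. For every $k$, a QPT algorithm $\mathsf{Gen}(k,\cdot)$ implements an isometry within negligible operator-norm distance of $|u\rangle\mapsto|u\rangle|\psi_{k,u}\rangle|0\cdots0\rangle$.
2. For uniform $k$, the oracle $|u\rangle\mapsto|u\rangle|\psi_{k,u}\rangle$ is indistinguishable from $|u\rangle\mapsto|u\rangle|\vartheta_u\rangle$, where the $|\vartheta_u\rangle$ are independent Haar-random unit vectors.

Since $\mathsf{Gen}$ is called polynomially many times, we treat it as exact in the proofs and omit the zero register.

### 2.4 Proofs of destruction

**Definition 3 (Weak PRFSPD).** A weak PRFSPD is a PRFS together with a polynomial $s\ge1$ and two QPT algorithms. The keyless algorithm $\mathsf{Destruct}$ maps $s$ copies of a state to a classical proof $\pi$ of fixed length. The algorithm $\mathsf{Ver}(k,u,\pi)$ accepts or rejects. We require:

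1. **Correctness.** For all $k$ and $u$, $\mathsf{Ver}(k,u,\mathsf{Destruct}(|\psi_{k,u}\rangle^{\otimes s}))$ accepts except with negligible probability.
2. **Unforgeability.** Let $k$ be uniform, and let an adversary make classical queries to $\mathsf{Gen}(k,\cdot)$ and $\mathsf{Ver}(k,\cdot,\cdot)$. The probability that $\mathsf{Ver}$ accepts some $(u,\pi)$ before $u$ has been queried to $\mathsf{Gen}$ is negligible.

The PRFSPD of [BBSS23], with coherent generation as used in [BGH+23], has $s=1$ and perfect correctness. It requires that an adversary with these two oracles who queried $u$ exactly $t$ times cannot output $t+1$ distinct valid proofs for $u$. The case $t=0$ implies our unforgeability, since a reduction can guess the first successful verification query and output it. Thus **every PRFSPD is a weak PRFSPD**. The weak notion permits an adversary to modify one valid proof into another.

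## 3 Definitions of qPKE

We recall the notions of [BGH+23] for classical ciphertexts.

**Definition 4.** A qPKE scheme consists of four QPT algorithms.

1. $\mathsf{KeyGen}(1^\lambda)$ outputs a classical key $\mathsf{dk}$.
2. $\mathsf{QPKGen}(\mathsf{dk})$ outputs a pure state $|\mathsf{qpk}\rangle$ determined by $\mathsf{dk}$.
3. $\mathsf{Enc}(\mathsf{qpk},m)$ outputs a ciphertext and a recycled key, which is used for the next encryption.
4. $\mathsf{Dec}(\mathsf{dk},c)$ outputs a message or $\bot$.

The scheme is *correct and reusable* if, for any polynomially many polynomial-length messages encrypted in succession from one public key, all ciphertexts decrypt correctly except with negligible probability.

**Definition 5 (IND-CCA-EO).** The challenger samples $\mathsf{dk}$, one public key for itself, and a bit $b$. Throughout the game, the adversary may request copies of $|\mathsf{qpk}\rangle$, encryptions of classical messages under the challenger's current key, and decryptions of classical ciphertexts. Once, it submits equal-length messages $m_0,m_1$ and receives an encryption of $m_b$ under the challenger's current key. Later decryption queries on this ciphertext return $\bot$. The scheme is secure if no adversary guesses $b$ with non-negligible advantage.

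IND-CCA security of symmetric encryption is defined by the same game, with encryption under the secret key and no public keys.

## 4 CCA-Secure qPKE from Weak PRFSPD

Fix a weak PRFSPD with key length $\kappa$ and input length $d=\omega(\log\lambda)$. Let $a=\lfloor d/2\rfloor$. We write an input as $(x,j,b)$, with a nonce $x\in\{0,1\}^a$, a position $j$ of $d-a-1$ bits, and a bit $b$. There are super-polynomially many nonces and positions.

### 4.1 Encoding strings by proofs

For a string $z$, let
$$|\Psi_k(x,z)\rangle=\bigotimes_{j=1}^{|z|}|\psi_{k,(x,j,z_j)}\rangle^{\otimes s}.$$
We use three procedures, and the last two reject malformed inputs.

- $\mathsf{Cert}_k(x,z)$ prepares this state, applies $\mathsf{Destruct}$ to each block, and outputs $\pi=(\pi_j)_j$.
- $\mathsf{Check}_k(x,z,\pi)$ accepts if $\mathsf{Ver}(k,(x,j,z_j),\pi_j)$ accepts for every $j\le|z|$.
- $\mathsf{Read}_k(x,\pi)$ verifies each $\pi_j$ against both $(x,j,0)$ and $(x,j,1)$. If exactly one bit is accepted at every position, it outputs these bits. Otherwise it outputs $\bot$.

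**Lemma 3.** *Let $k$ be uniform, let $x$ be independent of $k$, and let $z$ be a polynomial-length string that may depend on both. Let $\pi\leftarrow\mathsf{Cert}_k(x,z)$. Except with negligible probability, $\mathsf{Check}_k(x,z,\pi)$ accepts and $\mathsf{Read}_k(x,\pi)=z$, even in each of polynomially many runs.*

*Proof.* By correctness, a proof made for $(x,j,b)$ is accepted for that input except with negligible probability. By unforgeability, it is accepted for $(x,j,1-b)$ with negligible probability. Take a union bound over the runs, the positions $j$, and both values of $b$. Including both values covers any dependence of $z$ on $k$. ∎

### 4.2 Symmetric encryption

**Construction 1 (IND-CCA symmetric encryption).**

- **Assumptions:** A weak PRFSPD. The secret key is a uniform $S\in\{0,1\}^\kappa$.
- $\mathsf{SE.Enc}(S,m)$
  1. Sample a nonce $r$ and a MAC key $\alpha$.
  2. Let $\pi\leftarrow\mathsf{Cert}_S(r,\alpha\|m)$ and output $(r,\pi,\mathsf{MAC}_\alpha(\pi))$.
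- $\mathsf{SE.Dec}(S,(r,\pi,\mu))$
  1. Parse $\mathsf{Read}_S(r,\pi)$ as $\alpha\|m$, and output $\bot$ if this fails.
  2. Output $m$ if $\mu=\mathsf{MAC}_\alpha(\pi)$, and $\bot$ otherwise.

Correctness follows from Lemma 3, even for messages that depend on $S$.

**Lemma 4.** *Construction 1 is IND-CCA secure.*

*Proof.* We count the challenge as one of the encryption queries.

- **Hybrid $H_0$.** This is the IND-CCA game with nonces sampled without repetition, which is a negligible change.

- **Hybrid $H_1$.** We make $\mathsf{Ver}$ reject every input that encryption has not yet passed to $\mathsf{Gen}$. By unforgeability, the change is negligible.

- **Hybrid $H_2$.** Permitted decryption queries on previously issued ciphertexts are answered by looking up the message. By correctness, the change is negligible.

  Call a decryption query $(r,\pi',\mu')$ *bad* if an earlier ciphertext $(r,\pi,\mu)$ was made with MAC key $\alpha$, while $\pi'\ne\pi$ and $\mu'=\mathsf{MAC}_\alpha(\pi')$. In $H_2$, $\mathsf{Read}$ can only return a prefix of the string encoded under the same nonce. Hence a query that was not issued is answered by $\bot$ unless it is bad.

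- **Hybrid $H_3$.** All queries that were not issued are answered by $\bot$. This game agrees with $H_2$ until a bad query occurs, and it never runs $\mathsf{Ver}$.

- **Hybrid $H_4$.** We replace $\mathsf{Gen}(S,\cdot)$ by the Haar oracle. The challenger can recognize bad queries efficiently. By pseudorandomness, both their probability and the winning probability change negligibly.

In $H_4$, each block of each ciphertext uses a fresh Haar state. Thus $\pi$ is independent of $\alpha\|m$ given its length, and the view is independent of the challenge bit. Each $\alpha$ affects the view through a single tag, so bad queries have negligible probability. The same then holds in $H_3$, which completes the proof. ∎

### 4.3 The public-key scheme

**Construction 2 (IND-CCA-EO secure qPKE).**

- **Assumptions:** A weak PRFSPD with super-logarithmic inputs, and the scheme $\mathsf{SE}$ above.
- $\mathsf{KeyGen}(1^\lambda)$
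  1. Output three independent uniform keys $\mathsf{dk}=(k_1,k_2,k_3)$.
- $\mathsf{QPKGen}(\mathsf{dk})$
  1. Prepare the uniform superposition over nonces $x$ and keys $S\in\{0,1\}^\kappa$.
  2. Run $\mathsf{Cert}_{k_1}(x,S)$ coherently, using a unitary dilation of $\mathsf{Destruct}$ and keeping all registers. Write its result as $\sum_p|p\rangle|g_{x,S,p}\rangle$, where $p$ is the output.
  3. Append two further states and output
$$|\mathsf{qpk}\rangle=2^{-(a+\kappa)/2}\sum_{x,S,p}|x,S,p\rangle\,|g_{x,S,p}\rangle\,|\Psi_{k_2}(x,p)\rangle\,|\Psi_{k_3}(x,S\|p)\rangle .$$
- $\mathsf{Enc}(\mathsf{qpk},m)$
  1. On first use, measure $(x,S,p)$. Apply $\mathsf{Destruct}$ to the blocks of $|\Psi_{k_2}(x,p)\rangle$ to obtain $\tau$. Set $h=(x,p,\tau)$.
  2. Output the ciphertext $(h,\mathsf{SE.Enc}(S,h\|m))$ and the recycled key $(h,S)$.
- $\mathsf{Dec}(\mathsf{dk},(h,c))$
  1. Parse $h=(x,p,\tau)$, whose components have fixed lengths. Output $\bot$ unless $\mathsf{Check}_{k_2}(x,p,\tau)$ accepts.
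  2. Compute $S\leftarrow\mathsf{Read}_{k_1}(x,p)$, and output $\bot$ if this fails.
  3. If $\mathsf{SE.Dec}(S,c)$ has the form $h\|m$, output $m$. Otherwise output $\bot$.

The algorithm $\mathsf{QPKGen}$ is a composition of isometries determined by $\mathsf{dk}$. Its output is therefore exactly pure, even when $\mathsf{Gen}$ is approximate. Correctness and reusability follow from Lemma 3.

**Theorem 3.** *Construction 2 is IND-CCA-EO secure.*

*Proof.* Suppose that the adversary requests at most $T-1$ public keys. Call $\zeta=(x,S,p)$ a *label*, and write
$$|\mathsf{qpk}\rangle=\sum_\zeta\sqrt{\Pr[\zeta]}\,|\chi_\zeta\rangle,$$
where $|\chi_\zeta\rangle$ is the normalized state after measuring the label $\zeta$. The nonce of a measured label is uniform.

- **Hybrid $H_0$.** This is the real game, with all $T$ public keys prepared at the start. The challenger uses the last one.

- **Hybrid $H_1$.** The challenger measures the labels $\zeta_i=(x_i,S_i,p_i)$ of all $T$ copies. We condition on distinct nonces, an event of probability at least $1-T^2/2^a$. It then converts the copies into
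$$\frac1{\sqrt{T!}}\sum_{\sigma\in\mathfrak S_T}|\chi_{\zeta_{\sigma(1)}}\rangle\cdots|\chi_{\zeta_{\sigma(T)}}\rangle. \tag{1}$$
  This is efficient. It prepares a uniform superposition over $\sigma$, permutes the registers accordingly, and erases $\sigma$ by comparing their nonces with the known list.

  Both $H_0$ and $H_1$ use $k_3$ only through $\mathsf{Gen}$. It therefore suffices to compare them with $\mathsf{Gen}(k_3,\cdot)$ replaced by the Haar oracle. In $H_0$, projecting the $T$ copies onto distinct nonces changes the state by at most $T2^{-a/2}$ in trace distance.

  The Haar oracle is distributed identically if each $|\vartheta_u\rangle$ is multiplied by an independent uniform phase $\omega_u$. Doing so multiplies the branch $(\zeta_1,\dots,\zeta_T)$ by
$$\prod_{i}\prod_j\omega_{(x_i,\,j,\,(S_i\|p_i)_j)}^{\,s}.$$
  Two tuples with distinct nonces give the same monomial exactly when they are permutations of each other. Averaging over the phases removes all other cross terms. What remains is a mixture of the states (1), in which a set of labels has probability proportional to $\prod_i\Pr[\zeta_i]$. This is the state in $H_1$, so the hybrids are indistinguishable.

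- **Hybrid $H_2$.** The challenger keeps the last measured copy, with label $(x^*,S^*,p^*)=\zeta_T$, and symmetrizes only the other $T-1$. It computes its header $h^*$ immediately and discards the rest of its copy.

  In $H_1$, the challenger's measurement of its own label can be moved to the start. It yields $\zeta_i$ for a uniform $i$ and leaves the other states symmetrized. The labels are exchangeable, so $H_1$ and $H_2$ are identically distributed.

  Measuring a label register commutes with the operations controlled on it. Hence $H_2$ can be run using only *classical* queries to $\mathsf{Gen}$. The state $|\Psi_{k_3}(x^*,S^*\|p^*)\rangle$ is discarded and need not be prepared.

- **Hybrid $H_3$.** After running $\mathsf{Check}$, decryption outputs $\bot$ unless $(x,p)=(x_i,p_i)$ for some $i\le T$.

  The inputs queried to $\mathsf{Gen}(k_2,\cdot)$ are exactly the triples $(x_i,j,(p_i)_j)$. The nonces are distinct and $p$ has fixed length. Thus, for any other pair $(x,p)$, some triple $(x,j,(p)_j)$ was never queried. By unforgeability for $k_2$, $\mathsf{Check}$ accepts such a pair with negligible probability.

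- **Hybrid $H_4$.** On $(x_i,p_i)$, decryption uses the recorded key $S_i$ instead of running $\mathsf{Read}_{k_1}$. By Lemma 3 and a union bound over $i$, the change is negligible. The game now uses $k_1$ only through $\mathsf{Gen}$.

- **Hybrid $H_5$.** We sample $p^*\leftarrow\mathsf{Cert}_{k_1}(x^*,0^\kappa)$ and authenticate this $p^*$ in the header. Encryption and decryption continue to use $S^*$.

  Replace $\mathsf{Gen}(k_1,\cdot)$ by the Haar oracle in both $H_4$ and $H_5$. Its states with nonce $x^*$ are used only to produce $p^*$, so the two games become identical. By pseudorandomness, $H_4$ and $H_5$ are indistinguishable.

In $H_5$, the key $S^*$ is uniform and is used only through $\mathsf{SE.Enc}$ and $\mathsf{SE.Dec}$. An adversary against $\mathsf{SE}$ can sample everything else itself. It forwards encryption queries and the challenge messages with $h^*$ prepended, and receives a challenge $c^*$. It uses its own decryption oracle whenever $S^*$ is needed.

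The only query it cannot forward is a post-challenge query $(h,c^*)$ with $h\ne h^*$ that calls for $S^*$. Except with negligible probability, $c^*$ decrypts to $h^*\|m_b$, so the correct answer is $\bot$. Lemma 4 now shows that the advantage in $H_5$ is negligible. ∎

## 5 Weak PRFSPD from Short PRS

### 5.1 Rounding a short state

Fix a short PRS of dimension $D=2^n>\lambda$ and a polynomial input length $\ell\ge1$. Set
$$\delta=\frac1{8\ell\lambda D},\qquad N=\frac{2\lambda}{\delta^2},\qquad\gamma=2\lambda e^{-\lambda},\qquad J=\ell+\lambda .$$
For $c\in[\lambda]$, define the observables
$$A_{2c-1}=|c\rangle\langle0|+|0\rangle\langle c|,\qquad A_{2c}=\mathrm i|c\rangle\langle0|-\mathrm i|0\rangle\langle c|.$$
Let $v(\rho)=(\operatorname{Tr}A_i\rho)_{i\in[2\lambda]}$. Measuring $\rho$ with $\{(I\pm A_i)/2\}$ gives a $\pm1$ coin with mean $v(\rho)_i$. Let $\nu$ be the distribution of $v(\vartheta)$ for a Haar-random state $\vartheta$. We write $\mathrm{sgn}(v)\in\{0,1\}^{2\lambda}$ for the string of signs, with zero counted as positive. For $y\in\{0,1\}^{2\lambda}$, we write $y_0,y_1$ for its two halves.

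For $v\in[-1,1]^{2\lambda}$, the procedure $\mathsf{Round}(v)$ averages $N$ independent coins of mean $v_i$, for each $i$. It outputs $\bot$ if some average has absolute value less than $\delta$. Otherwise it outputs the signs of the averages. Let
$$w(v)=\Pr[\mathsf{Round}(v)\ne\bot].$$

**Lemma 5.**

1. *For every $v$, $\Pr[\mathsf{Round}(v)\notin\{\bot,\mathrm{sgn}(v)\}]\le\gamma$.*
2. *The statistical distance between $\mathsf{Round}(v)$ and $\mathsf{Round}(v')$ is at most $\lambda N\|v-v'\|_\infty$.*
3. *For $v\leftarrow\nu$, the string $\mathrm{sgn}(v)$ is uniform and independent of $w(v)$.*
4. *For $v\leftarrow\nu$, we have $w(v)\ge1-\gamma$ with probability at least $1-1/(2\ell)$.*

*Proof.* A wrong sign without an abort requires a deviation of at least $\delta$ in a specified direction. Hoeffding's inequality and a union bound give item 1. For item 2, there are $2\lambda N$ coins, and each changes by at most $\|v-v'\|_\infty/2$ in statistical distance.

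For item 3, note that $v_{2c-1}+\mathrm iv_{2c}=2\vartheta_c\overline{\vartheta_0}$. Conditioned on the moduli of the amplitudes, these $\lambda$ numbers have independent uniform arguments. Thus $\nu$ is invariant under changing the sign of any coordinate, and its coordinates are almost surely nonzero. The signs are therefore uniform and independent of $(|v_i|)_i$, which determines $w(v)$.

For item 4, the nonzero eigenvalues of $A_i$ are $1$ and $-1$. So $v_i$ is distributed as the difference of two coordinates of a uniform point in the probability simplex on $D$ outcomes. Its density at $z\in[-1,1]$ is $\frac{D-1}2(1-|z|)^{D-2}\le D/2$. Hence
$$\Pr\big[\min_i|v_i|<2\delta\big]\le2\lambda\cdot2D\delta=\frac1{2\ell}.$$
Outside this event, Hoeffding's inequality bounds the abort probability by $\gamma$. ∎

### 5.2 Pseudorandom phases

**Construction 3 (Pseudorandom phases from short PRS).**

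- **Assumptions:** A short PRS $\{\rho_k\}$.
- $\mathsf{Walk}(k,x)$, for a string $x$ of length at most $\ell$
  1. For each bit $b$ of $x$ in order, compute $y\leftarrow\mathsf{Round}(v(\rho_k))$ from fresh copies of $\rho_k$. If $y=\bot$, reject. Otherwise set $k\leftarrow y_b$.
  2. Read $k$ as an integer in $[0,2^\lambda)$, and accept with probability $k/2^\lambda$.
- **Phase function.** Let $F_k(x)=\Pr[\mathsf{Walk}(k,x)\text{ accepts}]$. For $K=(k_1,\dots,k_J)$ and $x\in\{0,1\}^\ell$, set
$$\theta_K(x)=\sum_{j=1}^JF_{k_j}(x).$$

Applying Lemma 1 to each summand implements $P_{\theta_K}$ with error $2^{-\lambda}$ in polynomial time, for every $K$.

**Theorem 4.** *For uniform $K$, the oracle $P_{\theta_K}$ is indistinguishable from $P_\theta$, where the values $\theta(x)$ are independent and uniform in $[0,1)$.*

*Proof.* For a vector $v$, a bit $b$ and a string $x$, define
$$\Phi_v(bx)=\sum_{y\ne\bot}\Pr[\mathsf{Round}(v)=y]\,F_{y_b}(x).$$
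Then $F_k=\Phi_{v(\rho_k)}$ on nonempty strings. By Lemma 5, both $w(v)$ and $\Phi_v(bx)$ are $\lambda N$-Lipschitz in $v$ for the maximum norm, and
$$\big|\Phi_v(bx)-w(v)F_{\mathrm{sgn}(v)_b}(x)\big|\le\gamma. \tag{2}$$

Consider $J$ binary trees of depth $\ell$. Give each node $(j,u)$ an independent uniform seed $k_{j,u}$, and each internal node an independent vector $v_{j,u}\leftarrow\nu$. Write $x_{\le t}$ for the first $t$ bits of $x$ and $x_{>t}$ for the rest. Let
$$W_{j,t}(x)=\prod_{i=0}^{t-1}w(v_{j,x_{\le i}}).$$

- **Hybrid $H_t$, for $0\le t\le\ell$.** The phase function is
$$\theta_t(x)=\sum_jW_{j,t}(x)\,F_{k_{j,x_{\le t}}}(x_{>t}).$$
  In particular, $H_0$ is the real oracle.

- **Hybrid $H'_t$, for $0\le t<\ell$.** The phase function is
$$\theta'_t(x)=\sum_jW_{j,t}(x)\,\Phi_{v_{j,x_{\le t}}}(x_{>t}). \tag{3}$$

*$H_t$ and $H'_t$ are indistinguishable.* Both are given by (3), except that in $H_t$ the vectors at depth $t$ are drawn as $v(\rho_k)$ for independent uniform seeds. Suppose that, for some $t=t(\lambda)$, a $q$-query adversary has advantage at least $\varepsilon=1/\mathrm{poly}(\lambda)$ infinitely often. We derive a contradiction in three steps.

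First, we replace the real vectors by empirical estimates. Let $\eta=\varepsilon/(64qJ\ell\lambda N)$, and let $M$ be the least power of two with $M\ge2(\ell+\lambda)/\eta^2$. Replace each coordinate of each vector at depth at most $t$ by the average of $M$ coins with that mean. These estimates are sampled once, before the game begins. There are fewer than $J2^\ell$ vectors, so all estimates are accurate to within $\eta$ except with probability
$$J2^\ell\cdot4\lambda e^{-\ell-\lambda}=\mathsf{negl}(\lambda).$$
Each summand of (3) is a product of at most $\ell$ Lipschitz factors in $[0,1]$. The phase function therefore changes by at most $J\ell\lambda N\eta$ everywhere. By Fact 1, each acceptance probability changes by at most $\varepsilon/10+\mathsf{negl}(\lambda)$.

Second, we implement the oracle from classical tables. Let $\hat\nu_{\rm PRS}$ and $\hat\nu_{\rm Haar}$ be the two distributions of an estimated vector. The vectors at depth less than $t$ form a table of independent samples from $\hat\nu_{\rm Haar}$. Those at depth $t$ form a second table, drawn from $\hat\nu_{\rm PRS}$ or $\hat\nu_{\rm Haar}$ according to the hybrid.

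Given $x$ and the estimated vectors on its path, each summand of (3) is the acceptance probability of an efficient circuit. The circuit runs $\mathsf{Round}$ on each vector, rejects on any abort, and continues with $\mathsf{Walk}$ on $x_{>t+1}$ from the half of the last output selected by $x_{t+1}$. To answer a phase query, we load these vectors from the tables, apply Lemma 1, and unload them. This has negligible error and uses at most $Q=2qJ\ell$ table queries in total.

Third, we apply Lemma 2 to both tables in both hybrids. Choose a power of two $r=O(Q^3/\varepsilon)$ so that each of the four replacements costs at most $\varepsilon/10$. Since $D$ is polynomial, $\hat\nu_{\rm Haar}$ is efficiently samplable up to negligible error. We obtain an efficient algorithm that distinguishes $r$ samples of $\hat\nu_{\rm PRS}$ from $r$ samples of $\hat\nu_{\rm Haar}$ with advantage at least $2\varepsilon/5-\mathsf{negl}(\lambda)$. Each sample is obtained by measuring $2\lambda M$ copies of one state. A hybrid over the $r$ samples contradicts Definition 1.

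*$H'_t$ and $H_{t+1}$ are indistinguishable.* By (2), $\theta'_t$ is everywhere within $J\gamma$ of
$$\sum_jW_{j,t+1}(x)\,F_{k'_{j,x_{\le t+1}}}(x_{>t+1}),\qquad\text{where }k'_{j,ub}=\mathrm{sgn}(v_{j,u})_b .$$
By Lemma 5(3), the seeds $k'$ are uniform, mutually independent, and independent of all the weights. This function is thus distributed as $\theta_{t+1}$, and Fact 1 applies.

*$H_\ell$ is indistinguishable from uniform phases.* We have
$$\theta_\ell(x)=\sum_jW_{j,\ell}(x)\,\frac{k_{j,x}}{2^\lambda}.$$
Call tree $j$ *good for $x$* if $W_{j,\ell}(x)\ge1-\ell\gamma$. By Lemma 5(4), this happens with probability at least $1/2$, independently for different $j$. Except with probability $2^\ell2^{-J}=2^{-\lambda}$, every $x$ has a good tree. Fix vectors for which this holds.

For each $x$, take the first good tree $j$ and replace its summand by $(k_{j,x}+\xi_x)/2^\lambda$, where $\xi_x$ is independent and uniform in $[0,1)$. This changes $\theta_\ell(x)$ by at most $\ell\gamma+2^{-\lambda}$. The new summands are uniform in $[0,1)$ and independent of each other and of all remaining summands. The resulting values are therefore independent and uniform modulo $1$. A final application of Fact 1 completes the proof. ∎

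### 5.3 Function-like states

For an input length $d$ and an output length $n'=\omega(\log\lambda)$, take $\ell=d+n'$ and $B=2^{n'}$. Define
$$|\psi_{K,u}\rangle=\frac1{\sqrt B}\sum_{y\in\{0,1\}^{n'}}e^{2\pi i\theta_K(u,y)}|y\rangle. \tag{4}$$
Obtaining pseudorandom states from random phases is standard [JLS18, AGQY22, HMX26]. We include a proof for our oracle model, using the purification method of [Zha19].

*Proof of Theorem 2.* The generator prepares a uniform superposition over $y$ and applies the circuit for $P_{\theta_K}$, keeping its ancillas. This satisfies item 1 of Definition 2. By Theorem 4, we may replace $\theta_K$ by uniform phases. It remains to compare that oracle with the Haar oracle.

Let $z_{u,y}$ be the amplitude of $|y\rangle$ in the state for input $u$. Purify the choice of all amplitudes by a register holding a square-integrable function of $z$, initially the constant $1$. A query acts as
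$$|u\rangle\otimes f\mapsto\sum_y|u,y\rangle\otimes z_{u,y}f.$$
Under both distributions, distinct monomials in $z$ are orthogonal. Let $|e\rangle$ denote the normalized monomial with exponents $e_{u,y}$, and put $e_u=\sum_ye_{u,y}$. The Haar moments are
$$\mathbb E\prod_y|z_{u,y}|^{2e_{u,y}}=\frac{(B-1)!\,\prod_ye_{u,y}!}{(B-1+e_u)!}.$$
The phase oracle and the Haar oracle are therefore, respectively, the isometries
$$V_0|u\rangle|e\rangle=\sum_y\frac1{\sqrt B}|u,y\rangle|e+1_{u,y}\rangle,\qquad V_1|u\rangle|e\rangle=\sum_y\sqrt{\frac{e_{u,y}+1}{B+e_u}}\,|u,y\rangle|e+1_{u,y}\rangle .$$
On monomials of degree at most $q$, the operator $V_0^\dagger V_1$ is diagonal, with entries at least $\sqrt{B/(B+q)}\ge1-q/(2B)$. Hence $\|V_0-V_1\|\le\sqrt{q/B}$ on that subspace. The advantage of a $q$-query distinguisher is at most $q^{3/2}/\sqrt B$, which is negligible. Fixing the input $u$ gives a PRS. ∎

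### 5.4 Adding proofs of destruction

**Construction 4 (Weak PRFSPD from short PRS).**

- **Assumptions:** The PRFS (4) with $d=\lambda$ and $n'=\lambda+1$. Set $s=\lambda$.
- $\mathsf{Destruct}$, on $s$ copies of a state
  1. In copy $j$, measure the first $\lambda$ qubits to obtain $y_j$.
  2. Choose a uniform Pauli observable $\beta_j\in\{X,Y\}$, and measure it on the last qubit to obtain $o_j\in\{\pm1\}$.
  3. Output $\pi=(y_j,\beta_j,o_j)_{j\le s}$.
- $\mathsf{Ver}(K,u,\pi)$
  1. Reject unless the $y_j$ are distinct.
  2. For each $j$, apply $P_{\theta_K}$ to $|u,y_j\rangle|+\rangle$, and measure $\beta_j$ on the last qubit to obtain $o'_j$.
  3. Accept if $\sum_jo_jo'_j\ge s/4$.

**Theorem 5.** *Construction 4 is a weak PRFSPD with input length $\lambda$.*

*Proof.* Pseudorandomness is Theorem 2.

For correctness, fix $K$ and $u$. The strings $y_j$ are independent and uniform. Given $y_j$, the two algorithms measure independent copies of $(|0\rangle+e^{i\Delta_j}|1\rangle)/\sqrt2$, where
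$$\Delta_j=2\pi\big(\theta_K(u,y_j,1)-\theta_K(u,y_j,0)\big).$$
The products $o_jo'_j$ are thus independent, with mean $(\cos^2\Delta_j+\sin^2\Delta_j)/2=1/2$. Up to the negligible implementation error, verification fails with probability at most $s^2/2^\lambda+e^{-s/32}$.

For unforgeability, the entire game, including its winning condition, can be run efficiently with access to $P_{\theta_K}$. By Theorem 4, we may use a uniform $\theta$ instead. Call $u$ *fresh* if it has not yet been queried to $\mathsf{Gen}$. Consider the game that rejects every verification query on a fresh input without evaluating it. The two games agree until the first forgery.

In the modified game, the view is independent of $\theta(u,\cdot)$ while $u$ is fresh. For any query on such a $u$ with distinct $y_j$, the angles $\Delta_j$ are independent and uniform modulo $2\pi$. The outcomes $o'_j$ would then be independent uniform signs, so the query would be accepted with probability at most $e^{-s/32}$. A union bound over the queries completes the proof. ∎

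*Proof of Theorem 1.* A short PRS gives a weak PRFSPD with input length $\lambda$ by Theorem 5. A PRFSPD is already a weak PRFSPD, by Section 2.4. In either case, Construction 2 is reusable, has pure public keys and classical ciphertexts, and is IND-CCA-EO secure by Theorem 3. ∎

## References

- [AG25] P. Ananth, E. Goldin. Less is more: On copy complexity in quantum cryptography. arXiv:2510.04992.
- [AGQY22] P. Ananth, A. Gulati, L. Qian, H. Yuen. Pseudorandom (function-like) quantum state generators: New definitions and applications. TCC 2022.
- [ALY24] P. Ananth, Y.-T. Lin, H. Yuen. Pseudorandom strings from pseudorandom quantum states. ITCS 2024.
- [AQY22] P. Ananth, L. Qian, H. Yuen. Cryptography from pseudorandom quantum states. CRYPTO 2022.
- [Bar25] M. Barhoush. Separating pseudorandom generators from logarithmic pseudorandom states. arXiv:2510.20131.
- [BBO+25] M. Barhoush, A. Behera, L. Ozer, L. Salvail, O. Sattath. Signatures from pseudorandom states via ⊥-PRFs. 2025. arXiv:2311.00847.
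- [BBSS23] A. Behera, Z. Brakerski, O. Sattath, O. Shmueli. Pseudorandomness with proof of destruction and applications. TCC 2023.
- [BGH+23] K. Barooti, A. B. Grilo, L. Huguenin-Dumittan, G. Malavolta, O. Sattath, Q.-H. Vu, M. Walter. Public-key encryption with quantum keys. TCC 2023. arXiv:2306.07698.
- [BHMV25] S. Bouaziz-Ermann, M. Hhan, G. Muguruza, Q.-H. Vu. On limits on the provable consequences of quantum pseudorandomness. arXiv:2510.05393.
- [BS20] Z. Brakerski, O. Shmueli. Scalable pseudorandom quantum states. CRYPTO 2020.
- [CGG24] K.-M. Chung, E. Goldin, M. Gray. On central primitives for quantum cryptography with classical communication. CRYPTO 2024.
- [CGK+25] A. Çakan, V. Goyal, F. Kitagawa, R. Nishimaki, T. Yamakawa. Multi-copy security in quantum cryptography and more. arXiv:2510.12626.
- [CKN03] R. Canetti, H. Krawczyk, J. B. Nielsen. Relaxing chosen-ciphertext security. CRYPTO 2003.
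- [CKT26] A. Çakan, D. Khurana, K. Tomer. Impossibility of PKE from quantum random oracles via a strong Aaronson-Ambainis simulation theorem. arXiv:2612.06198.
- [Col23] A. Coladangelo. Quantum trapdoor functions from classical one-way functions. ePrint 2023/282.
- [GAW19] A. Gilyén, S. Arunachalam, N. Wiebe. Optimizing quantum optimization algorithms via faster quantum gradient computation. SODA 2019.
- [GGM86] O. Goldreich, S. Goldwasser, S. Micali. How to construct random functions. J. ACM, 1986.
- [HMX26] M. Hhan, T. Morimae, K. Xagawa. Quantum cryptography without entanglement. arXiv:2612.14154.
- [HOS26] M. Hhan, C. Oh, V. Sohn. Need for coherent access in constructing quantum cryptography. arXiv:2609.40301.
- [JLS18] Z. Ji, Y.-K. Liu, F. Song. Pseudorandom quantum states. CRYPTO 2018.
- [KMNY24] F. Kitagawa, T. Morimae, R. Nishimaki, T. Yamakawa. Quantum public-key encryption with tamper-resilient public keys from one-way functions. CRYPTO 2024.
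- [Kre21] W. Kretschmer. Quantum pseudorandomness and classical complexity. TQC 2021.
- [MY22] T. Morimae, T. Yamakawa. One-wayness in quantum cryptography. ePrint 2022/1336.
- [Riv98] R. Rivest. Chaffing and winnowing: Confidentiality without encryption. CryptoBytes, 1998.
- [WC81] M. Wegman, J. L. Carter. New hash functions and their use in authentication and set equality. JCSS, 1981.
- [Zha12a] M. Zhandry. How to construct quantum random functions. FOCS 2012.
- [Zha12b] M. Zhandry. Secure identity-based encryption in the quantum random oracle model. CRYPTO 2012.
- [Zha19] M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
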